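# RATES OF CONVERGENCE AND ACTUAL VARIANCES OF EFFICIENT RANDOMIZED-ADAPTIVE DESIGNS

Claude

*Autonomous unpublished manuscript*

Under an efficient randomized-adaptive design (ERADE), the allocation proportions have a normal limit whose variance attains a Cramér–Rao bound. We determine how fast this limit is approached and when the actual variance attains the bound. For any number of treatments, and with only two moments, every nondegenerate smooth statistic of the trial is within $O(n^{-1/2})$ of a sum of i.i.d. vectors, uniformly over convex sets. The only further error comes from the probability $h_n$ that some treatment is starved of patients. This yields the optimal Berry–Esseen rate, and a necessary and sufficient condition for each polynomial rate. For a consistent design, the actual covariance attains the bound if and only if $nh_n\to0$. This condition fails for the usual ERADE with normal responses and Neyman allocation. A guarded ERADE meets it for every smooth positive target.

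*Key words and phrases.* Response-adaptive designs, biased coin design, Berry–Esseen bound, Cramér–Rao bound, Neyman allocation.

**1. Introduction.** Response-adaptive randomization steers a clinical trial toward an allocation that depends on unknown parameters. The variability of the resulting sample sizes governs the average power of the trial [Hu and Rosenberger (2003)], and it is subject to an asymptotic Cramér–Rao bound [Hu, Rosenberger and Zhang (2006)]. Hu, Zhang and He (2009) introduced the ERADE for two treatments. Their main theorem gives normal limits for the parameter estimates and the allocation proportion, and the second limit attains this bound.

That theorem has since been extended to several treatments [Zhang (2014), Alkhnefr, Hu and Zhai (2025), Yagouti, Degenne and Kaufmann (2026)], to a general class of allocation functions [Zhang (2026)], to delayed and missing responses [Zhang and Zhang (2026)] and to nonparametric targets [Baldi Antognini, Frieri and Zagoraiou (2026)]. Efficiency in this literature refers to the variance of a limit law. To our knowledge, neither the rate of convergence to that law nor the convergence of the actual variance has been settled. Rates are available for experiments with a fixed number of batches [Che and Namkoong (2023), Niu and Ren (2025)]. General martingale theory cannot give the rate $n^{-1/2}$: it loses a logarithm even for bounded differences with deterministic total conditional variance [Bolthausen (1982)].

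We answer both questions under the second-moment and differentiability assumptions of Hu, Zhang and He (2009). The answers depend on one feature of the design, the probability that a treatment receives too small a share of the patients. When this probability is negligible, adaptation changes the distribution of a statistic by only $O(n^{-1/2})$, however slowly the ordinary central limit theorem converges for the responses. When it is not negligible, the actual variance can be far above the bound.

The proof combines the last-passage argument of Hu, Zhang and He (2009) with the recursive convolution method of Bergström (1945), which Bolthausen (1982) used for martingales. The additional steps are two summations by parts and a joint bound for the tracking error and the distance to the boundary of a set.

Section 2 states the results and introduces the guarded design. Section 3 treats binary and normal responses, and Section 4 records some limitations. All proofs are in the Appendix.

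**2. Main results.**

*General framework.* There are $K\ge2$ treatments, and responses are immediate. The vector $\xi_{m,k}\in\mathbb R^d$ is a function of the response that patient $m$ would give on treatment $k$, and the vectors $\xi_m=(\xi_{m,1},\ldots,\xi_{m,K})$ are i.i.d. Let $X_m\in\{0,1\}^K$ indicate the assignment of patient $m$, and put
$$N_m=\sum_{j\le m}X_j,\qquad \mathcal F_m=\sigma(X_j,\xi_j:j\le m),\qquad p_m=E[X_m\mid\mathcal F_{m-1}].$$
As usual, $\xi_m$ is independent of $(\mathcal F_{m-1},X_m)$. The trial starts with $m_0\ge1$ patients on each treatment.

The parameter $\Theta=(\theta_1,\ldots,\theta_K)$, where $\theta_k=E\xi_{1,k}$, is estimated by $\hat\Theta_m$, with components
$$\hat\theta_{m,k}=\frac{\sum_{j\le m}X_{j,k}\xi_{j,k}+a\theta_{0,k}}{N_{m,k}+a}.\tag{2.1}$$
Here $a\in\{0,1\}$ and $\theta_{0,k}$ is a fixed initial guess. The target $\rho$ is a measurable map from $\mathbb R^{Kd}$ to the probability vectors in $\mathbb R^K$. Write $v=\rho(\Theta)$ and $\hat\rho_m=\rho(\hat\Theta_m)$.

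EXAMPLE 1 (*ERADE*). Fix $0\le\alpha<1$. Given a working target $\rho_m^*$, let $I_{m,k}=1\{N_{m,k}\le m\rho^*_{m,k}\}$ and
$$p_{m+1,k}=\alpha\rho^*_{m,k}+(1-\alpha)\frac{\rho^*_{m,k}I_{m,k}}{\sum_j\rho^*_{m,j}I_{m,j}}.\tag{2.2}$$
For $K=2$ and $\rho_m^*=\hat\rho_m$, this is the design of Hu, Zhang and He (2009).

We use three conditions.

CONDITION A. $E|\xi_{1,k}|^2<\infty$ for every $k$.

CONDITION B. Every $v_k$ is positive, and $\rho$ is twice differentiable at $\Theta$. That is, $\rho$ is differentiable near $\Theta$ and its derivative is differentiable at $\Theta$.

CONDITION C. There are $\alpha\in[0,1)$, $b\ge0$ and $\eta_0>0$ with the following property. Call $m$ a *violation* if $|\hat\Theta_m-\Theta|\le\eta_0$ and, for some $k$,
$$N_{m,k}>m\hat\rho_{m,k}+b\quad\text{and}\quad p_{m+1,k}>\alpha\hat\rho_{m,k}.$$
Then the probability that some $m\ge n$ is a violation is $o(1/n)$.

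After the initial stage, there are no violations under (2.2) with $\rho_m^*=\hat\rho_m$. The same holds for the design of Alkhnefr, Hu and Zhai (2025) and for all $\alpha$-rebalancing strategies of Yagouti, Degenne and Kaufmann (2026). Condition C is modeled on the latter class, with a slack $b$ as in Zhang (2026).

Let $G$ be the Jacobian of $\rho$ at $\Theta$, let $V_k=\operatorname{Cov}(\xi_{1,k})$, and put
$$V=\operatorname{diag}(V_1/v_1,\ldots,V_K/v_K),\qquad\Sigma=GVG'.$$
When $V_k$ is the inverse Fisher information, $\Sigma$ is the Cramér–Rao bound. Fix any $\varepsilon\in(0,\min_kv_k)$, and define the *starvation probability* and its envelope by
$$h_n=P\Big(\min_kN_{n,k}\le\varepsilon n\Big),\qquad \bar h_n=\max_{m\le n}\frac mn\,h_m.$$
For $0<r\le1$, we have $\bar h_n=O(n^{-r})$ if and only if $h_n=O(n^{-r})$. Both sequences tend to zero for a consistent design.

Our benchmark is a nonadaptive trial in which $v$ is known. Let $\zeta_{m,k}\in\mathbb R^{Kd}$ have $k$th block $(\xi_{m,k}-\theta_k)/v_k$ and all other blocks zero. Let $\tilde X_m$ be i.i.d. assignments with mean $v$, independent of the responses. Then
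$$\tilde W_n=\sum_{m\le n}\sum_k\tilde X_{m,k}\zeta_{m,k}$$
is a sum of i.i.d. centered vectors with covariance $V$.

Let $F(y,x)\in\mathbb R^p$ be measurable and twice differentiable at $(\Theta,v)$. Evaluating its derivatives at that point, set
$$T_n=\sqrt n\,\{F(\hat\Theta_n,N_n/n)-F(\Theta,v)\},\qquad J=\partial_yF+(\partial_xF)G.$$
This covers the estimates, the allocation proportions, and Wald statistics under their null hypotheses. Write $d_{\mathcal C}(S,T)=\sup_B|P(S\in B)-P(T\in B)|$, where $B$ ranges over convex Borel sets.

THEOREM 2.1. *Under Conditions A–C, if $JVJ'$ is nonsingular, there is a constant $C$ such that, for all $n\ge Km_0$,*
$$d_{\mathcal C}\big(T_n,\;J\tilde W_n/\sqrt n\big)\le C\,(n^{-1/2}+\bar h_n).\tag{2.3}$$

The theorem transfers the classical theory of i.i.d. sums to the adaptive trial. For parts (ii) and (iii) below, suppose that every $\Sigma_{kk}$ is positive. Let $\omega_k$ be the $k$th coordinate of $G\tilde W_1$, and let
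$$\Delta_n=\max_k\sup_x\big|P\big(N_{n,k}-nv_k\le x\sqrt{n\Sigma_{kk}}\big)-\Phi(x)\big|.$$

COROLLARY 2.1. *Assume Conditions A–C.*

(i) *If $E|\xi_{1,k}|^3<\infty$ for every $k$ and $JVJ'$ is nonsingular, then*
$$d_{\mathcal C}\big(T_n,N(0,JVJ')\big)\le C(n^{-1/2}+\bar h_n).$$

(ii) *There is $c>0$ such that $\Delta_n\ge c(n^{-1/2}+h_n)$ for all large $n$.*

(iii) *Let $0<r\le1/2$. Then $\Delta_n=O(n^{-r})$ if and only if $h_n=O(n^{-r})$ and, for every $k$, as $x\to\infty$,*
$$E[\omega_k^2;|\omega_k|>x]=O(x^{-2r})\quad\text{and, when }r=\tfrac12,\quad E[\omega_k^3;|\omega_k|\le x]=O(1).\tag{2.4}$$

By part (ii), both terms of the bound are needed. We next consider the actual covariance of the allocation.

THEOREM 2.2. *Under Conditions A–C, if $h_n\to0$, then*
$$n^{-1}\operatorname{Cov}(N_n)\to\Sigma\quad\text{if and only if}\quad nh_n\to0.$$
*More precisely, there are positive constants $c$, $C$ and $\gamma<1$ such that*
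$$cnh_n-o(1)\le n^{-1}\operatorname{tr}\operatorname{Cov}(N_n)-\operatorname{tr}\Sigma\le Cnh_{\lceil\gamma n\rceil}+o(1).\tag{2.5}$$

REMARK 2.1. The hypotheses of Hu, Zhang and He (2009) imply $h_n\to0$, but they imply no rate. Take their design with normal responses and $\rho_1=w(\theta_1)$, where $w:\mathbb R\to(0,1)$ is smooth and increasing. If $w(\hat\theta_{2m_0,1})\le1/n$, then with conditional probability at least $(1-1/n)^n\ge1/4$, treatment 1 gets no further patient up to time $n$. By letting $w$ decay fast enough at $-\infty$, we can make $h_n$ tend to zero as slowly as we wish.

*A guarded ERADE.* Starvation can be prevented without knowledge of the response distributions. Let $\check\Theta_m$ consist of the truncated means
$$\check\theta_{m,k}=N_{m,k}^{-1}\sum_{j\le m}X_{j,k}\xi_{j,k}1\{|\xi_{j,k}|\le N_{m,k}^{1/4}\},$$
and put $\check\rho_m=\rho(\check\Theta_m)$. Fix $0<\alpha<1$. If $\min_kN_{m,k}<\sqrt m$, assign patient $m+1$ uniformly at random. Otherwise use (2.2) with
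$$\rho_m^*=\begin{cases}\hat\rho_m,&\text{if }\hat\rho_{m,k}\ge\check\rho_{m,k}/2\text{ for every }k,\\ \check\rho_m,&\text{otherwise.}\end{cases}$$
Forced exploration is borrowed from Garivier and Kaufmann (2016) and Yagouti, Degenne and Kaufmann (2026). Truncated means were used for bandits by Bubeck, Cesa-Bianchi and Lugosi (2013).

THEOREM 2.3. *Under Conditions A and B alone, the guarded ERADE satisfies Condition C, and $h_n\le Ce^{-cn^{1/4}}$ if $\varepsilon$ is small enough. Consequently $n^{-1}\operatorname{Cov}(N_n)\to\Sigma$, and the left side of* (2.3) *is $O(n^{-1/2})$ whenever $JVJ'$ is nonsingular.*

**3. Binary and normal trials, where the initial stage makes a difference.** Consider the original two-treatment ERADE, with any $\alpha\in[0,1)$ and a target $\rho_k\propto w(\theta_k)$.

EXAMPLE 2 (*Binary response*). Let the success probabilities lie in $(0,1)$, and take $a=1$ and $\theta_{0,k}=1/2$. Let $w(P)$ be $1/(1-P)$, $\sqrt P$ or $\sqrt{P(1-P)}$. These give the urn, failure-minimizing and Neyman allocations.

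EXAMPLE 3 (*Gaussian response*). Let the responses be normal with standard deviations $\sigma_1,\sigma_2$, and let $\rho_k\propto\sigma_k^\beta$ with $\beta>0$. Neyman allocation is $\beta=1$, and $D_A$-optimal allocation is $\beta=4/3$. Take $m_0\ge2$ and maximum likelihood estimates. Thus $a=0$, and $\xi_{m,k}$ consists of the response and its square.

PROPOSITION 3.1. *Let $\varepsilon$ be small enough.*

(i) *In Example 2, $h_n\le Ce^{-c\sqrt n}$.*

(ii) *In Example 3, $h_n\asymp n^{-(m_0-1)/\beta}$.*

(iii) *In Example 3 with $\beta=1$ and $m_0=2$, for all $\sigma_1,\sigma_2>0$,*
$$\liminf_{n\to\infty}\frac{\operatorname{Var}(N_{n,1})}{n\Sigma_{11}}\ge1+\frac8{\sqrt\pi}\int_0^2e^{-\alpha y}\,dy.\tag{3.1}$$

In Example 2, the ERADE therefore has the optimal rate, and its actual variance attains the bound. In Example 3, the results of Section 2 give
$$\Delta_n\asymp n^{-1/2}+n^{-(m_0-1)/\beta},\qquad\operatorname{Var}(N_{n,1})\asymp n+n^{2-(m_0-1)/\beta},$$
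and the bound is attained exactly when $m_0>1+\beta$.

REMARK 3.1. Hu, Zhang and He (2009) suggest $m_0=2$. For Neyman allocation with $\alpha=1/2$, the right side of (3.1) exceeds $6.7$. Complete randomization with known $v$ has ratio $2$. For $D_A$-optimal allocation, the variance is of order $n^{5/4}$. Taking $m_0=3$ restores efficiency in both cases. This does not contradict their theorem, because the excess comes from rare trials that the limit law ignores. Fan and Glynn (2021) found a related effect of unlucky early observations in bandit problems.

**4. Concluding remarks.** We have restricted the estimates to (2.1) and smooth functions of it, which include maximum likelihood estimates in regular exponential families. Hu, Zhang and He (2009) allow any estimate with a Bahadur remainder of order $o(N_{m,k}^{-1/2})$. No rate can follow from that assumption alone, since the normalized remainder may vanish arbitrarily slowly.

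Our constants depend on the design, the target, the statistic and the response distributions, and we do not claim uniformity in $\Theta$ or $K$. Condition C does not cover the efficient designs of Zhang (2026) whose allocation functions are continuous.

## APPENDIX: PROOFS

Throughout, $n$ is large, and $C$ and $c$ are positive constants that may change from line to line. They do not depend on $n$ or on the test sets. We write $\Delta W_m=W_m-W_{m-1}$, and similarly for $M_m$ below. Put
$$W_m=\sum_{j\le m}\sum_kX_{j,k}\zeta_{j,k},\qquad Y_m=1+\sum_k|\zeta_{m,k}|,\qquad Y=Y_1,$$
$$\Lambda_m=N_m-mv,\qquad\lambda_m=|\hat\Theta_m-\Theta|+|\Lambda_m|/m.$$
Let $M_m$ be the martingale with differences $(X_m-p_m,\Delta W_m,Y_m-EY)$. Then $|\Delta M_m|\le CY_m$. By (2.1),
$$|\hat\Theta_m-\Theta|\le C(1+|W_m|)/\min_kN_{m,k}.\tag{A.1}$$

The first lemma uses the argument of Hoffmann-Jørgensen (1974).

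LEMMA A.1. *For any design, $l\ge0$, $t\ge1$ and $x>0$,*
$$P\Big(\max_{l<j\le l+t}|M_j-M_l|>x,\ \max_{l<j\le l+t}Y_j\le cx\,\Big|\,\mathcal F_l\Big)\le Ct^4x^{-8}.$$

PROOF. Choose $c$ so that all jumps of $M$ on this event are at most $x/8$. Starting at $l$, stop each time $M$ has moved by more than $x/8$ since the previous stop. Each move is at most $x/4$, so the event requires four stops. By Kolmogorov's inequality, each stop occurs within $t$ steps of the previous one with conditional probability at most $Ct/x^2$. $\square$

Let $n_1=\lceil n/8\rceil$. For a small $\eta>0$, let $\tau$ be the first $m\ge n_1$ that is a violation or has $\lambda_m>\eta$. This is a stopping time, and it depends on $n$.

LEMMA A.2. *There is $\gamma\in(0,1/8)$ such that*
$$P(\tau\le n)\le h_{\lceil\gamma n\rceil}+o(1/n)\le C(\bar h_n+1/n).$$

PROOF. Let $n_0=\lceil\gamma n\rceil$ and $0<\gamma'\le\gamma$. Consider the event that $\min_kN_{n_0,k}>\varepsilon n_0$, no $m\ge n_0$ is a violation, and $\max_{m\le n}|M_m|\le\gamma'n$. Since $nP(Y>cn)=o(1/n)$, Lemma A.1 and Condition C show that its complement has probability at most $h_{n_0}+o(1/n)$.

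Work on this event. If $\gamma'$ is small enough, (A.1) gives
$$|\hat\Theta_j-\Theta|\le\min(\gamma,\eta_0),\qquad|\hat\rho_j-v|\le\gamma/2\qquad(n_0\le j\le n).$$
Hence $N_{j,k}>j(v_k+\gamma)$ implies $p_{j+1,k}\le v_k+\gamma$. Fix $m\in[n_1,n]$. Sum the assignments from the last $j\in[n_0,m]$ with $N_{j,k}\le j(v_k+\gamma)$, or from $n_0$ if there is none. We obtain
$$N_{m,k}\le m(v_k+\gamma)+n_0+1+2\gamma'n.$$
The coordinates of $\Lambda_m$ sum to zero, so $\lambda_m\le C\gamma$ with $C$ independent of $\gamma$. For small $\gamma$, this gives $\tau>n$. $\square$

*A modified trial.* Take $\eta<\min(\eta_0,\ \min_kv_k/2,\ \min_kv_k-\varepsilon)$. For $n_1\le m<\tau$, let $D_m=N_m-m\hat\rho_m$. For $n_1<m<\tau$, define $e_m$ by
$$D_m-D_{m-1}=X_m-v-G\Delta W_m-e_m.\tag{A.2}$$
For these $m$, (2.1) gives
$$m(\hat\Theta_m-\hat\Theta_{m-1})=\Delta W_m+O\{Y_m(\lambda_{m-1}+1/n)\}.$$
On the segment between these two estimates, the Jacobian of $\rho$ is within $C\min(\eta,\lambda_{m-1}+Y_m/n)$ of $G$. Since $m\hat\rho_m-(m-1)\hat\rho_{m-1}=\hat\rho_{m-1}+m(\hat\rho_m-\hat\rho_{m-1})$, it follows that
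$$|e_m|\le CY_m\min(\eta,\lambda_{m-1}+Y_m/n),\tag{A.3}$$
with $C$ independent of small $\eta$.

For $m\ge\tau$, put $e_m=0$ and define $D_m$ by (A.2), starting from $D_{n_1}=0$ if $\tau=n_1$. For these $m$, assign patient $m+1$ to a treatment that minimizes $D_{m,k}$. This *modified trial* agrees with the original one through time $\tau$. We use the same symbols for both.

In the modified trial, $\sum_kD_{m,k}=0$ and $|D_{n_1}|\le C\eta n_1$. If $\eta$ is small, then for all $m\ge n_1$,
$$D_{m,k}>b\quad\Longrightarrow\quad p_{m+1,k}\le v_k-c_0,\qquad c_0=(1-\alpha)\min_kv_k/2.\tag{A.4}$$

Define $\Psi(x)=E[Y;Y>cx]+x^{-2}$, where $c$ is a sufficiently small constant. Condition A gives $\int_1^\infty\Psi<\infty$ and $x\Psi(x)\to0$.

LEMMA A.3. *Consider the modified trial with $\eta$ small enough. For $2n_1\le m\le n$ and $x\ge1$,*
$$P(|D_m|>x)\le C\Psi(x).$$
*Moreover, uniformly in these $m$,*
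$$E[|D_m|^2;\tau>m]=o(n),\qquad E[\lambda_m^2;\tau>m]\le C/n.\tag{A.5}$$
*On $\{\tau>n\}$,*
$$|n(\hat\Theta_n-\Theta)-W_n|+|\Lambda_n-GW_n|+n\lambda_n^2\le C(1+|D_n|+|W_n|^2/n).\tag{A.6}$$

PROOF. Suppose that $D_{m,k}>b$. Let $l$ be the last time in $[n_1,m)$ with $D_{l,k}\le b$, or $l=n_1$ if there is none. In both cases, $D_{l,k}\le b+C\eta(m-l)$. By (A.3),
$$\sum_{l<j\le m}|e_j|\le C\eta\{(m-l)EY+|M_m-M_l|\}.$$
Summing (A.2) and using (A.4), we get, for small $\eta$,
$$D_{m,k}\le b+2+C|M_m-M_l|-c_0(m-l)/2.$$
The coordinates of $D_m$ sum to zero. So for $x$ above some constant $x_0$, the event $|D_m|>x$ implies $|M_m-M_l|>c(x+m-l)$ for some $l\in[n_1,m)$.

Let $t$ range over the powers of two, and put $l_t=\max(m-t,n_1)$. Taking $t/2<m-l\le t$ and applying Lemma A.1, we obtain
$$\{|D_m|>x\}\subset\bigcup_t\Big(E_t\cup\bigcup_{l_t<j\le m}\{Y_j>c(x+t)\}\Big),\qquad P(E_t\mid\mathcal F_{l_t})\le\frac{Ct^4}{(x+t)^8},\tag{A.7}$$
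for suitable events $E_t$. Since $\sum_ttP(Y>c(x+t))\le CE[Y;Y>cx]$, the tail bound follows. It is trivial for $1\le x\le x_0$.

On $\{\tau>m\}$, we have $|D_m|\le2n$. Thus $E[|D_m|^2;\tau>m]\le1+C\int_1^{2n}x\Psi(x)\,dx=o(n)$. On the same event, (A.1) and $\Lambda_m=m(\hat\rho_m-v)+D_m$ give
$$n\lambda_m\le C(1+|W_m|+|D_m|).$$
This proves (A.5) and the bound for $n\lambda_n^2$ in (A.6). Finally, on $\{\tau>n\}$, (2.1) and Condition B give
$$n(\hat\Theta_n-\Theta)=W_n+O(1+n\lambda_n^2),\qquad\Lambda_n=nG(\hat\Theta_n-\Theta)+D_n+O(n\lambda_n^2).\qquad\square$$

Applying Lemmas A.2 and A.3 with $m$ in place of $n$ gives $E|\Lambda_m|\le C(\sqrt m+m\bar h_m)$ in the original trial. The sequence $m\bar h_m$ is nondecreasing, and the two trials agree on $\{\tau>n\}$. Hence, in either trial,
$$\max_{m\le n}E|\Lambda_m|\le C(\sqrt n+n\bar h_n).\tag{A.8}$$

Both $W_m$ and $\tilde W_m$ lie in the range of $V$. Until the end of the proof of Theorem 2.1, we identify this range with $\mathbb R^q$, so that $\tilde W_1$ has nonsingular covariance.

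LEMMA A.4. *There is a random vector $\Gamma$ with a Schwartz density, independent of everything else, with the following property. For integers $j\ge0$ and $\ell\ge1$, let $s=j+\ell$ and let $\phi$ be the density of $\tilde W_j+\sqrt\ell\,\Gamma$. For every multi-index $\nu$,*
$$\int(1+|y|^2/s)\,|\partial^\nu\phi(y)|\,dy\le C_\nu s^{-|\nu|/2},$$
*where $C_\nu$ does not depend on $j$ or $\ell$.*

PROOF. Choose $R$ so that the law of $\tilde W_1$ given $|\tilde W_1|\le R$ has nonsingular covariance. Center this law, and let $\chi$ be its characteristic function. All derivatives of $\chi$ are bounded, $|\nabla\chi(t)|\le C|t|$, and $|\chi(t)|\le e^{-c|t|^2}$ on some ball $|t|\le t_0$. Choose $\Gamma$ with a smooth characteristic function $\chi_0$ supported in that ball.

By Leibniz's rule, each derivative of
$$t\mapsto\chi\big(t/\sqrt{i+\ell}\big)^i\,\chi_0\big(t\sqrt{\ell/(i+\ell)}\big)$$
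is bounded by $Ce^{-c|t|^2}$, uniformly in $i\ge0$ and $\ell\ge1$. The inverse Fourier transforms therefore form a bounded set in Schwartz space. This proves the assertion for a sum of $i$ centered bounded vectors, with $s=i+\ell$.

Now condition on which summands of $\tilde W_j$ have norm at most $R$, and on the values of the others. Let $I$ be the number of the former, and let $U$ be the conditional mean of $\tilde W_j$. The integral is at most
$$CE\big[(I+\ell)^{-|\nu|/2}(1+|U|^2/s)\big].$$
Since $E|U|^2\le Cj$, the event $\{I\ge EI/2\}$ contributes at most $Cs^{-|\nu|/2}$. Its complement has probability at most $e^{-cj}$. There we use $E[|U|^2\mid I]\le Cj^2$ and $\ell\ge s/(1+j)$ to get the same bound. $\square$

For a nonempty convex set $A\ne\mathbb R^q$, let $d_A$ be the signed distance to its boundary, negative inside $A$. It is convex and 1-Lipschitz, and $|\nabla d_A|=1$ almost everywhere. Let $\mathcal G$ consist of all functions $g=d_A+\psi$ in which $\psi$ has Lipschitz constant at most $1/(2\sqrt q)$. These functions are 2-Lipschitz, and $\mathcal G$ is closed under translations and the addition of constants.

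LEMMA A.5. *For $g\in\mathcal G$, $m\ge1$ and $z\ge1$,*
$$P\big(|g(\tilde W_m)|\le z(1+|\tilde W_m|^2/m)\big)\le Cz/\sqrt m.$$

PROOF. Almost every point has $|\partial_id_A|\ge q^{-1/2}$ for some $i$. On a line parallel to axis $i$, convexity confines such points to two half-lines. On each of them, $g$ is monotone with slope at least $1/(2\sqrt q)$ in absolute value. So the part of these half-lines where $|g|\le z$ has length at most $Cz$. Integrating line by line gives, for smooth compactly supported $f\ge0$,
$$\int_{|g|\le z}f\le Cz\int|\nabla f|.$$

Let $\phi$ be the density of $\tilde W_m+\Gamma$. Take a smooth partition of unity $(\theta^{(i)})_{i\ge0}$ with $|\nabla\theta^{(i)}|\le C/\sqrt m$ and with $\theta^{(i)}$ supported where $1+|w|^2/m\asymp4^i$. Apply the last inequality to $\phi\theta^{(i)}$, with $C4^iz$ in place of $z$, and sum over $i$. By Lemma A.4, the total is at most
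$$Cz\int(1+|w|^2/m)\big(|\nabla\phi|+\phi/\sqrt m\big)\le Cz/\sqrt m.$$
This proves the assertion for $\tilde W_m+\Gamma$. To remove $\Gamma$, intersect with the independent event $\{|\Gamma|\le C\}$, which has probability at least $1/2$, and enlarge $z$ by a constant factor. $\square$

For the original trial, define
$$\delta_m=\sup_{g\in\mathcal G}|P(g(W_m)\le0)-P(g(\tilde W_m)\le0)|,\qquad\delta=\max_{n_1\le m\le n}\delta_m+P(\tau\le n).$$
Then $\delta$ bounds the corresponding distances for the modified trial. By Lemma A.5, in either trial,
$$P(|g(W_l)|\le z)\le C(1+z)/\sqrt n+2\delta\qquad(n_1\le l\le n,\ z\ge0).\tag{A.9}$$

LEMMA A.6. *In the modified trial, for $g\in\mathcal G$, $2n_1\le m\le n$ and $x,z\ge1$,*
$$P(|D_m|>x,\ |g(W_m)|\le z)\le C\Psi(x)(z/\sqrt n+\delta)+C(nx)^{-1/2}.$$

PROOF. For $x\le x_0$, use (A.9). Otherwise use (A.7). Fix $t$ and put $R=z+\sqrt t$. For $l_t\le l\le m$, Chebyshev's inequality gives
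$$P(|g(W_m)|\le z\mid\mathcal F_l)\le CR^2/g(W_l)^2.$$
For $0<\pi\le1$, (A.9) gives
$$E\min\{\pi,R^2/g(W_l)^2\}\le\int_0^\pi P\big(|g(W_l)|\le R/\sqrt y\big)\,dy\le C\sqrt\pi\,(R/\sqrt n+\delta).\tag{A.10}$$
Taking $l=l_t$, we see that $E_t$ contributes at most $Ct^2(x+t)^{-4}(R/\sqrt n+\delta)$.

For the event $\{Y_j>c(x+t)\}$, take $l=j$ in Chebyshev's inequality. We have $W_j=W_{j-1}+\zeta_{j,k}$ for one of $K$ values of $k$, and $\xi_j$ is independent of $W_{j-1}$. Condition on $\xi_j$, and apply (A.10) at time $j-1$ to each function $g(\cdot+\zeta_{j,k})$. The event contributes at most $CP(Y>c(x+t))(R/\sqrt n+\delta)$.

Finally, sum over $j$ and $t$, using
$$\sum_tt^{3/2}P(Y>c(x+t))\le CE[Y^{3/2};Y>cx]\le Cx^{-1/2}.\qquad\square$$

LEMMA A.7. *We have $\delta_n\le\delta\le C(n^{-1/2}+\bar h_n)$.*

PROOF. Let $\ell\le n$ be a positive integer, to be fixed in Step 4. The constants in Steps 1–3 do not depend on $\ell$, and these steps concern the modified trial. For $g\in\mathcal G$, put
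$$u_m(w)=P\big(g(w+\tilde W_{n-m}+\sqrt\ell\,\Gamma)\le0\big),$$
$$s_m=n-m+\ell,\qquad\kappa_m=\sqrt{s_m/n}+\delta,\qquad\varrho=\sqrt{\ell/n}+\delta/\sqrt\ell.$$

Say that an operator $L$ has *order $r$* if
$$Lf(w)=\sum_{|\nu|=r}\int\partial^\nu f(w+y)\,\mu_\nu(dy)$$
for finite signed measures $\mu_\nu$. Such operators commute, and orders add under composition. By Taylor's formula and Condition A, the operators
$$L_jf(w)=Ef(w+\zeta_{1,j})-f(w),\qquad H_{kj}f(w)=E[(G\zeta_{1,j})_k\,f(w+\zeta_{1,j})]$$
have orders 2 and 1. Below, $L$ is a product of a bounded number of these operators, possibly none. With $f_m=Lu_m$, we have $f_{m-1}=f_m+\sum_jv_jL_jf_m$, and hence
$$E[f_m(W_m)-f_{m-1}(W_{m-1})\mid\mathcal F_{m-1},X_m]=\sum_j(X_{m,j}-v_j)L_jf_m(W_{m-1}).\tag{A.11}$$
In particular,
$$Eu_n(W_n)-Eu_n(\tilde W_n)=\sum_k\sum_{m=1}^nE[(X_{m,k}-v_k)L_ku_m(W_{m-1})].\tag{A.12}$$

*Step 1: three estimates.* Let $n_2=\lceil n/2\rceil$. Let $\bar D_m$ be $D_m$ with each coordinate clipped to $[-s_m,s_m]$. Suppose that $L$ has order $r\ge1$. Lemma A.4 gives $\sup|Lu_m|\le Cs_m^{-r/2}$. We claim that, for $n_2\le l\le m\le n$ with $m-l\le1$, and for every $y$,
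$$E[(1+|\bar D_l|)\,|Lu_m(W_l+y)|]\le Cs_m^{-r/2}\kappa_m,\tag{A.13}$$
$$E[\lambda_l1\{\tau>l\}\,|Lu_m(W_l+y)|]\le Cn^{-1/2}s_m^{-r/2}\kappa_m^{1/2},\tag{A.14}$$
$$|E\,Lu_m(W_{m-1}+y)|\le C(n^{-r/2}+s_m^{-r/2}\delta).\tag{A.15}$$

It suffices to treat $L=\partial^\nu$ with $|\nu|=r$. We may take $y=0$, since $\mathcal G$ is closed under translations. Let $\phi$ be the density of $\tilde W_{n-m}+\sqrt\ell\,\Gamma$. Since $\int\partial^\nu\phi=0$,
$$|\partial^\nu u_m(w)|\le\int1\{|g(w)|\le2|y'|\}\,|\partial^\nu\phi(y')|\,dy'.$$
Integrating Lemma A.6 over $1\le x\le Cs_m$, and using (A.9), gives
$$E[(1+|\bar D_l|)1\{|g(W_l)|\le z\}]\le C\{(z+\sqrt{s_m})/\sqrt n+\delta\}.$$
Lemma A.4 now yields (A.13). Next, (A.14) follows from the Cauchy–Schwarz inequality, (A.5), (A.13) and the uniform bound on $Lu_m$.

For (A.15), replacing $W_{m-1}$ by $\tilde W_{m-1}$ changes the expectation by at most $\delta\int|\partial^\nu\phi|$. After the replacement, the expectation is $\partial^\nu u_1(0)=O(n^{-r/2})$.

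We will also use
$$\sum_{m=n_2}^n\big\{s_m^{-2}\kappa_m+n^{-1/2}s_m^{-1}\kappa_m^{1/2}+n^{-3/2}+s_m^{-3/2}\delta\big\}\le C\varrho.\tag{A.16}$$
Indeed, the second terms sum to at most $C(n^{-1/2}+\sqrt{\delta/n}\,\log n)$, and
$$\sqrt{\delta/n}\,\log n\le\delta/\sqrt\ell+\sqrt\ell\,(\log n)^2/n.$$
The other terms are immediate.

*Step 2: the first half of the trial.* Let $f_m=L_ku_m$ and $m\le n_2$. Then $f_m=O(n^{-1})$ and $L_jf_m=O(n^{-2})$, uniformly. The increment of $\Lambda_{m,k}f_m(W_m)$ is
$$\Lambda_{m,k}\{f_m(W_m)-f_{m-1}(W_{m-1})\}+(X_{m,k}-v_k)f_{m-1}(W_{m-1}).$$
By (A.11), its expectation is
$$E[(X_{m,k}-v_k)f_m(W_{m-1})]+O\{n^{-2}(1+E|\Lambda_m|)\}.$$
Summing and using (A.8), we see that the terms of (A.12) with $m\le n_2$ total $O(n^{-1/2}+\bar h_n)$.

*Step 3: the second half.* Let $L$ have order 2 or 3, let $f_m=Lu_m$, and put
$$S(L,k)=\sum_{n_2<m\le n}E[(X_{m,k}-v_k)f_m(W_{m-1})].$$
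Define $\bar e_m$ by
$$X_m-v=G\Delta W_m+(\bar D_m-\bar D_{m-1})+\bar e_m.\tag{A.17}$$
By (A.2), $\bar e_m-e_m$ is the increment of $D_m-\bar D_m$. It is at most $CY_m$ in norm, and it vanishes unless $|\bar D_{m-1}|+CY_m\ge s_m$. With (A.3) and $s_m\le2n$, this gives
$$|\bar e_m|\le CY_m\big\{\lambda_{m-1}1\{\tau>m-1\}+(Y_m+|\bar D_{m-1}|)/s_m\big\}.$$

Multiply the $k$th coordinate of (A.17) by $f_m(W_m)$, take expectations and sum over $n_2<m\le n$. We examine the four resulting sums, using (A.16) each time.

- The left side differs from $S(L,k)$ by $\sum_{m,j}E[(X_{m,k}-v_k)X_{m,j}L_jf_m(W_{m-1})]$. This is $O(\varrho)$ by (A.13).

- The first term on the right gives exactly $\sum_{m,j}E[X_{m,j}H_{kj}f_m(W_{m-1})]$.

- Summation by parts turns the second into
$$E[\bar D_{n,k}f_n(W_n)]-E[\bar D_{n_2,k}f_{n_2}(W_{n_2})]-\sum_mE\big[\bar D_{m-1,k}\{f_m(W_m)-f_{m-1}(W_{m-1})\}\big].$$
This is $O(\varrho)$ by (A.11) and (A.13).

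- For the third, bound $|f_m(W_m)|$ by $\sum_j|f_m(W_{m-1}+\zeta_{m,j})|$ and condition on $\xi_m$. Then (A.13), (A.14) and $EY^2<\infty$ give $O(\varrho)$.

It follows that
$$S(L,k)=\sum_j\Big\{S(H_{kj}L,j)+v_j\sum_{n_2<m\le n}E[H_{kj}Lu_m(W_{m-1})]\Big\}+O(\varrho).$$
If $L$ has order 3, then $H_{kj}L$ has order 4, and (A.13) shows that $S(L,k)=O(\varrho)$. If $L$ has order 2, the first term in braces is $O(\varrho)$ by the case just proved. The second is $O(\varrho)$ by (A.15). Thus $S(L_k,k)=O(\varrho)$.

*Step 4: removing the smoothing.* Return to the original trial, and write
$$\mu(g)=P(g(W_n)\le0)-P(g(\tilde W_n)\le0).$$
Steps 2 and 3 and Lemma A.2 show that, for every $g\in\mathcal G$,
$$\big|E\mu\big(g(\cdot+\sqrt\ell\,\Gamma)\big)\big|\le C(\varrho+\bar h_n).$$
Choose $R=C\sqrt\ell$ with $P(\sqrt\ell\,|\Gamma|>R)\le1/4$. Suppose that $\mu(g)\ge0$, and put $g_y=g(\cdot+y)-2R$. For $|y|\le R$,
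$$\{g\le0\}\subset\{g_y\le0\}\subset\{g\le4R\},$$
so Lemma A.5 gives $\mu(g_y)\ge\mu(g)-CR/\sqrt n$. For other $y$, $\mu(g_y)\ge-\delta_n$. Averaging over $y=\sqrt\ell\,\Gamma$ yields
$$\tfrac34|\mu(g)|-\tfrac14\delta_n\le C(\varrho+\bar h_n).$$
If $\mu(g)<0$, the same conclusion follows with $g(\cdot+y)+2R$. Hence $\delta_n\le C(\varrho+\bar h_n)$.

Let $B_n=\max_{m\le n}m\delta_m$. Then $\delta\le8B_n/n+C(\bar h_n+1/n)$, and so
$$n\delta_n\le C(\sqrt{\ell n}+n\bar h_n)+C\ell^{-1/2}B_n.$$
Fix $\ell$ so that $C\ell^{-1/2}\le1/2$. After enlarging the first constant, the inequality holds for all $n$. Its right side is nondecreasing in $n$, so it also bounds $B_n$. Thus $B_n\le C(\sqrt n+n\bar h_n)$, which proves the lemma. $\square$

PROOF OF THEOREM 2.1. Take $\eta$ small enough for the second-order Taylor bound on $F$ to apply. Since $JVJ'$ is nonsingular, $J$ maps $\mathbb R^q$ onto $\mathbb R^p$. By (A.6), on $\{\tau>n\}$ we may write
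$$\sqrt n\,T_n=J(W_n+R_n),\qquad R_n\in\mathbb R^q,\qquad|R_n|\le C_1(1+|D_n|+|W_n|^2/n),$$
with $C_1\ge1$.

For a nonempty convex set $B\ne\mathbb R^p$, let $A=\{w:Jw\in\sqrt nB\}$. Put $\psi(w)=C_1\min(|w|,c_1n)^2/n$, where $c_1$ is so small that $g_\pm=d_A\pm\psi$ belong to $\mathcal G$. Outside an event of probability $P(\tau\le n)+O(1/n)$, we have $\tau>n$ and $|W_n|\le c_1n$. Then
$$T_n\in B\ \Longrightarrow\ g_-(W_n)\le C_1(1+|D_n|),$$
$$T_n\notin B\ \Longrightarrow\ g_+(W_n)\ge-C_1(1+|D_n|).$$
In the modified trial, (A.9) and Lemma A.6 show that $P(|g_\pm(W_n)|\le C_1(1+|D_n|))$ is at most
$$P(|g_\pm(W_n)|\le2C_1)+\sum_{x=1,2,4,\ldots}P(|D_n|>x,\ |g_\pm(W_n)|\le3C_1x)\le C(n^{-1/2}+\delta).$$
Here we used that $\sum x\Psi(x)$ converges over the powers of two.

By Lemma A.7, $P(T_n\in B)$ therefore lies between $P(g_+(\tilde W_n)\le0)$ and $P(g_-(\tilde W_n)\le0)$, up to $C(n^{-1/2}+\bar h_n)$. Each of these two events can differ from $\{\tilde W_n\in A\}$ only when $|d_A(\tilde W_n)|\le\psi(\tilde W_n)$. By Lemma A.5, this has probability at most $C/\sqrt n$. $\square$

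PROOF OF COROLLARY 2.1. Consider a normalized sum of $n$ i.i.d. centered vectors with nonsingular covariance and finite third moment. Its $d_{\mathcal C}$ distance from the normal limit is $O(n^{-1/2})$ [Bentkus (2003)]. Together with Theorem 2.1, this proves (i).

The distribution function of $N_{n,1}$ is constant between consecutive integers. Over such an interval next to $nv_1$, its normal approximation increases by at least $c/\sqrt n$. Hence $\Delta_n\ge c/\sqrt n$. Also $P(N_{n,k}\le\varepsilon n)\le\Delta_n+e^{-cn}$ for every $k$. This proves (ii).

For (iii), we use the theorem of Ibragimov (1966); see also Hall (1982). Let $\omega_k$ have mean zero and finite positive variance. The standardized sum of $n$ independent copies has Kolmogorov distance $O(n^{-r})$ from the normal law if and only if (2.4) holds. By (ii), either side of the claimed equivalence implies $\bar h_n=O(n^{-r})$. Theorem 2.1, with $F(y,x)=x_k$, then identifies the two rates. $\square$

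PROOF OF THEOREM 2.2. Since $h_n\to0$, Lemma A.2 gives $P(\tau\le n)\to0$, and (A.8) gives $EN_n/n\to v$. Therefore
$$n^{-1}EW_nW_n'=\operatorname{diag}\big(n^{-1}EN_{n,k}\,V_k/v_k^2\big)\to V.$$
The variables $|W_n|^2/n$ are uniformly integrable. To see this, split each $\zeta_{m,k}$ into a centered bounded part and a centered remainder. The first martingale has fourth moment $O(n^2)$. The second has second moment at most an arbitrarily small multiple of $n$.

On $\{\tau>n\}$, we have $|W_n|\le Cn$, and $W_n/n\to0$ in probability. Hence $E[|W_n|^4/n^2;\tau>n]=o(n)$. Now (A.5) and (A.6) give $E[|\Lambda_n-GW_n|^2;\tau>n]=o(n)$. It follows that
$$n^{-1}E[\Lambda_n\Lambda_n';\tau>n]\to\Sigma,\qquad E[\Lambda_n;\tau>n]=o(\sqrt n).$$
Put $b_n=n^{-1}E[|\Lambda_n|^2;\tau\le n]$. By the Cauchy–Schwarz inequality, $|E[\Lambda_n;\tau\le n]|^2\le P(\tau\le n)\,nb_n$. Thus
$$n^{-1}\operatorname{tr}\operatorname{Cov}(N_n)=\operatorname{tr}\Sigma+(1-o(1))b_n+o(1),\tag{A.18}$$
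and $n^{-1}\operatorname{Cov}(N_n)\to\Sigma$ if $b_n\to0$.

By our choice of $\eta$, starvation at time $n$ implies $\tau\le n$. Consequently
$$(\min_kv_k-\varepsilon)^2nh_n\le b_n\le2nP(\tau\le n).$$
Lemma A.2 now gives (2.5) and the equivalence. $\square$

In the last two proofs, we realize the trial by reading the successive responses on each treatment from an i.i.d. sequence. These sequences are independent across treatments. This does not change the law of the observed trial [see Melfi and Page (2000)].

PROOF OF THEOREM 2.3. If $N_{m,k}<\sqrt m/2$, then $N_{j,k}<\sqrt j$ throughout $m/4\le j\le m$, and all the corresponding assignments are uniform. By Azuma's inequality, the event $N_{m,k}<\sqrt m/2$ therefore has probability at most $Ce^{-cm}$.

The truncated mean of the first $j$ responses has bias tending to zero. By Hoeffding's inequality, it misses $\theta_k$ by any fixed amount with probability at most $Ce^{-c\sqrt j}$. Sum this bound over $j\ge\sqrt n/2$. Outside an event of probability $Ce^{-cn^{1/4}}$, we then have
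$$|\check\rho_{m,k}-v_k|\le v_k/4\qquad\text{for all }k\text{ and all }m\ge n.$$
In that case, $p_{m+1,k}\ge c_2:=\min(1/K,\ 3\alpha\min_jv_j/8)$ for all $m\ge n$. By Azuma's inequality, outside a further event of probability $Ce^{-cn}$, we have $N_{m,k}\ge c_2m/4$ for all $m\ge2n$. This proves the bound on $h_n$ for $\varepsilon<c_2/4$.

On the same event, uniform assignment is not used from time $2n$ on. Choose $\eta_0$ so that $|\hat\Theta_m-\Theta|\le\eta_0$ implies $\hat\rho_{m,k}\ge3v_k/4$ for all $k$. At such times $\rho_m^*=\hat\rho_m$, so no $m\ge2n$ is a violation. Thus Condition C holds, and Theorems 2.1 and 2.2 apply. $\square$

PROOF OF PROPOSITION 3.1. Let $\hat\theta_k(j)$ and $\hat\sigma_k(j)$ be the estimates from the first $j$ responses on treatment $k$. Take $\varepsilon\le(1-\alpha)/4$, and suppose that $N_{n,1}\le\varepsilon n$.

An under-allocated treatment is chosen with probability at least $1-\alpha$. So, outside an event of probability $Ce^{-cn}$, there is $m\in[n/2,n]$ with $\hat\rho_{m,1}\le N_{m,1}/m$. At that time $N_{m,2}\ge n/4$. Outside another such event, $\hat\theta_{m,2}$ is therefore close to $\theta_2$. By symmetry,
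$$h_n\le\sum_k\sum_{m_0\le j\le\varepsilon n}P\big(w(\hat\theta_k(j))\le C_2j/n\big)+Ce^{-cn},\tag{A.19}$$
where $C_2$ does not depend on $\varepsilon$.

(i) We always have $w(\hat\theta_k(j))\ge c/j$, so only terms with $j\ge c\sqrt n$ contribute. For small $\varepsilon$, each requires an estimation error of fixed size. Hoeffding's inequality bounds it by $Ce^{-cj}$.

(ii) The variable $j\hat\sigma_k(j)^2/\sigma_k^2$ has the $\chi^2_{j-1}$ law, and $P(\chi_r^2\le rx)\le(ex)^{r/2}$. The $j$th term of (A.19) is therefore at most $(Cj/n)^{(j-1)/\beta}$. For small $\varepsilon$, this is at most $(Cj/n)^{(m_0-1)/\beta}2^{-(j-m_0)}$. Summing gives the upper bound.

For the lower bound, $\sigma_*=\inf_{j\ge m_0}\hat\sigma_2(j)$ is positive almost surely and independent of $\hat\sigma_1(m_0)$. So the event $\hat\sigma_1(m_0)^\beta\le\sigma_*^\beta/n$ has probability at least $cn^{-(m_0-1)/\beta}$. On this event, as long as $N_{m,1}=m_0$ and $m\le n$, treatment 1 is over-allocated and $p_{m+1,1}\le1/n$. Hence $N_{n,1}=m_0$ with conditional probability at least $1/4$.

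(iii) Here $\Sigma_{11}=v_1v_2/2$. The variable $\hat\sigma_1(2)$ is half the absolute difference of two responses. Thus $n$ times the density of $n\hat\sigma_1(2)/\sigma_2$ converges pointwise on $(0,\infty)$ to $2\sigma_2/(\sqrt\pi\,\sigma_1)$.

Condition on $n\hat\sigma_1(2)/\sigma_2=y\in(0,2)$ and on the responses to treatment 2. Along the path on which treatment 1 gets no further patient,
$$\hat\rho_{m,1}=\frac{y\sigma_2/n}{y\sigma_2/n+\hat\sigma_2(m-2)},\qquad4\le m<n.$$
Almost surely, as $n\to\infty$,
$$\max_mm\hat\rho_{m,1}\to y<2,\qquad\sum_m\hat\rho_{m,1}\to y,\qquad\max_m\hat\rho_{m,1}\to0.$$
For large $n$, treatment 1 is thus over-allocated along the whole path. The conditional probability of the path is $\prod_m(1-\alpha\hat\rho_{m,1})$, which tends to $e^{-\alpha y}$. Fatou's lemma and $\sigma_2/\sigma_1=v_2/v_1$ give
$$\liminf_{n\to\infty}n^{-1}E[\Lambda_{n,1}^2;N_{n,1}=2]\ge\frac2{\sqrt\pi}\,v_1v_2\int_0^2e^{-\alpha y}\,dy.$$
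The disjoint event $\{N_{n,2}=2\}$ contributes the same lower bound. Both events imply $\tau\le n$, so (3.1) follows from (A.18). $\square$
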